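\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sla}[1]{\rlap{/}#1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\aem}{\alpha_{\rm em}}

\begin{document}

\begin{center}
{\large\bf Inclusive bounds on EWP effects in $B$ decays to two
pseudoscalars for arbitrary rescattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
In the SU(3) limit the electroweak penguin (EWP) amplitudes for $B$ decays
to two pseudoscalars are fixed by the tree amplitudes, except for the
contribution of the operators $Q_{7,8}$. This contribution has been either
assumed small or fitted, in some cases with very large results. We bound it,
for arbitrary rescattering and using only isospin, by inclusive widths of
definite isospin, parity and $G$-parity, which we calculate in the heavy
quark expansion. In $B^-\to\pi^-\pi^0$ it is at most $0.64$ of the standard
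EWP amplitude, or $0.90$ if the omitted terms double the inclusive width.
Similar bounds hold for $B\to K\pi$ and $B_s\to K\bar K$. They exclude the
fifty-fold violation of the EWP-tree relations found in a recent fit, and
they limit the effect of $Q_{7,8}$ on the angle $\alpha$ to about
$1^\circ$.
\end{quote}

The branching ratios for $B\to K\pi$ are now known to a few per
cent~\cite{pdg}. For example,
\begin{equation}
\frac{\tau_{B^-}}{\tau_{B^0}}\,
\frac{Br(\bar B^0\to\bar K^0\pi^0)}{Br(B^-\to\bar K^0\pi^-)}=0.455\pm0.021 ,
\end{equation}
where QCD penguins alone would give $1/2$. At this precision the data are
sensitive to electroweak penguins (EWP), to the color suppressed tree and to
rescattering. None of the three can be extracted unless the others are under
control.

Atwood and Soni~\cite{as} proposed to separate them by a $\chi^2$ fit with
one real EWP amplitude and one complex rescattering parameter. Current
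analyses keep all SU(3) amplitudes, but they differ over the EWP. Some impose
the EWP-tree relations~\cite{nr,gpy}, which neglect $Q_{7,8}$, and find a
poor fit~\cite{anom}. Others leave the EWP free, add factorizable SU(3)
breaking, and find good fits with large EWP~\cite{bmrv,fang}. When the EWP
are freed in the SU(3) limit, two of them come out about 50 times their
predicted values~\cite{iso}. This requires enormous matrix elements of
$Q_{7,8}$. Whether QCD can produce them was left open in~\cite{iso}, and the
validity of the relations remains in dispute~\cite{fang,comment}. The
available estimates use factorization~\cite{bbns} or assume that all matrix
elements are of similar size~\cite{gln}.

In this Letter we replace that assumption by a bound. Rescattering can move
the width generated by an operator from one final state to another, but it
cannot change the total, and the total is calculable. Arguments of this kind
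are familiar for kaon matrix elements and heavy meson form
factors~\cite{old}. To our knowledge they have not been applied to the
EWP-tree relations. We assume isospin, use the operator basis and NDR
coefficients of~\cite{bbns} at $\mu=m_b$, and omit photon exchange, as the
fits do~\cite{photon}.

Six modes are needed: 1) $B^-\to\pi^-\pi^0$, 2) $B^-\to K^-\pi^0$, 3)
$B^-\to\bar K^0\pi^-$, 4) $\bar B^0\to K^-\pi^+$, 5) $\bar B_s\to K^+K^-$, 6)
$\bar B_s\to K^0\bar K^0$. The amplitudes $M_i$ are normalized so that the
widths are $|M_i|^2$. Their phases are such that an isoscalar $b\to s$
operator gives $\sqrt2M_2=M_3=M_4$ and $M_5=M_6$. Define
\begin{equation}
\begin{aligned}
X_1&=\sqrt2M_1, & X_2&=\sqrt2M_2-M_3,\\
X_3&=M_4-M_3-\tfrac23X_2,\qquad & X_4&=M_5-M_6 .
\end{aligned}
\end{equation}
The first combination is pure $\Delta I=3/2$ and the others are pure
$\Delta I=1$. QCD penguins and charm loops therefore cancel, however they
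rescatter, and
\begin{equation}
X_a=\lambda_u^q\,t_a+\lambda_t^q\,(e_a+r_a),\qquad
\lambda_p^q=V_{pb}V_{pq}^* .
\end{equation}
Here $q=d$ for $a=1$ and $q=s$ otherwise. The amplitudes $t_a$, $e_a$ and
$r_a$ come from $Q_{1,2}$, $Q_{9,10}$ and $Q_{7,8}$ respectively. The
$\Delta I=3/2$ parts of $Q_{1,2,9,10}$ are proportional to one another,
so~\cite{nr,gpy}
\begin{equation}
e_1=k\,t_1,\qquad k=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}=1.736\,\aem .
\end{equation}
In the SU(3) limit $e_{2,3,4}$ are also fixed by tree
amplitudes~\cite{gpy}, so the $r_a$ make up the whole violation of the
EWP-tree relations. We measure them in units of $E_0=|e_1|$.

For a $\Delta I=1$ operator, $M_4=-M_3$ and $M_6=-M_5$. The two $B^-\to K\pi$
widths then add up to $\frac13|X_2|^2+\frac38|X_3|^2$, the terms being the
$I=3/2$ and $I=1/2$ parts. Thus each $X_a$ gives a two-body width
$w_a|X_a|^2$, with $w_a=(\frac12,\frac13,\frac38,\frac12)$. Two pseudoscalars
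in an $S$ wave have parity $P=+$, and two pions have $G=+$. Let $\Pi_1$
project on $I=2$, $P=G=+$. Let $\Pi_2$, $\Pi_3$, $\Pi_4$ project on $P=+$
with $I=\frac32,\frac12,1$. If $O$ is the $\Delta I=3/2$ or $\Delta I=1$ part
of $G_F(C_7Q_7+C_8Q_8)/\sqrt2$, then
\begin{equation}
w_a|r_a|^2\le\Gamma_a\equiv\frac1{2M_B}\sum_n(2\pi)^4\delta^4(p_B-p_n)\,
|\langle n|\Pi_aO|B\rangle|^2 ,
\label{exact}
\end{equation}
where $B=B^-$ for $a\le3$ and $B=\bar B_s$ for $a=4$. This is exact, since
the left side is one of the non-negative terms on the right. By completeness
the right side is a forward matrix element, which can be calculated in the
heavy quark expansion without knowing the final state interactions.

To do so we write $O$, after a Fierz transformation, in terms of
\begin{equation}
\begin{aligned}
S^{ij}_l&=-4\sqrt2\,G_F\,T_{\alpha\beta\gamma\delta}\,
(\bar q_i^\alpha P_Rq_l^\gamma)(\bar q_j^\beta P_Lb^\delta),\\
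T_{\alpha\beta\gamma\delta}&=C_8\delta_{\alpha\gamma}\delta_{\beta\delta}
+C_7\delta_{\alpha\delta}\delta_{\beta\gamma}.
\end{aligned}
\end{equation}
The $\Delta I=3/2$ part is $\frac12(S^{du}_u+S^{ud}_u-S^{dd}_d)$. The
$\Delta I=1$ part is $\frac34V$, with $V=S^{su}_u-S^{sd}_d$. Closed quark
loops cancel in both. They are $\sqrt{3/4}$ and $\sqrt{9/8}$ times normalized
isospin partners of $S^{dd}_u$ and $S^{sd}_u$. Acting on $B^-$, the latter
two operators produce only $I=2$ and $I=3/2$ states. The squared
Clebsch--Gordan coefficients for the physical components are $3/4$ and $2/3$,
so
\begin{equation}
\begin{aligned}
\Gamma_1&=\tfrac9{16}\Gamma_{++}[S^{dd}_u],&
\Gamma_2&=\tfrac34\Gamma_+[S^{sd}_u],\\
\Gamma_2+\Gamma_3&=\tfrac9{16}\Gamma_+[V],\qquad&
\Gamma_4&=\tfrac9{16}\Gamma^{B_s}_+[V].
\end{aligned}
\label{we}
\end{equation}
The subscripts denote projection on $P=+$, or on $P=G=+$.

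We begin with the parton width. Light quarks are taken massless. The quarks
$q_i$ and $q_j$ have opposite chirality, so there is no exchange term even
when $i=j$. Each $S^{ij}_l$ gives $3\Gamma_0c^2$, where
\begin{equation}
\Gamma_0=\frac{G_F^2m_b^5}{192\pi^3},\qquad
c^2=C_7^2+C_8^2+\tfrac23C_7C_8 .
\end{equation}

The $C_8^2$ term dominates, and it has a large QCD correction that can be
assembled from known results. It involves two color singlet scalar densities.
One gluon cannot be exchanged between them, so at order $\alpha_s$ the width
factorizes~\cite{fact}. Let $y=q^2/m_b^2$ be the invariant mass squared of
the light pair. Its lowest order distribution is $12y(1-y)^2$. At $\mu=m_b$
the correction to the light density, in units of $\alpha_s/\pi$, is
$\frac{17}3-2\ln y$~\cite{bl}. For the heavy density it is
$\frac83+\frac43g(y)$, where $\frac83$ converts the on-shell density to
$\overline{\rm MS}$ and~\cite{cd}
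\begin{equation}
g=\frac94-\frac{\pi^2}3+\Big(\frac1y-\frac52\Big)\ln(1-y)
-\frac{y\ln y}{1-y}-\ln y\ln(1-y)-2\,{\rm Li}_2(y).
\end{equation}
The required averages over $y$ are
\begin{gather*}
\langle\ln y\rangle=-\tfrac{13}{12},\qquad
\langle y^{-1}\ln(1-y)\rangle=-\tfrac43,\qquad
\langle\ln(1-y)\rangle=\Big\langle\frac{y\ln y}{1-y}\Big\rangle=-\tfrac7{12},\\
\langle\ln y\ln(1-y)\rangle=\tfrac{37}{18}-\tfrac{\pi^2}6,\qquad
\langle{\rm Li}_2\rangle=\tfrac{\pi^2}6-\tfrac{169}{144},
\end{gather*}
and they give $\langle g\rangle=\frac{13}4-\frac{\pi^2}2$. From now on we
take $\Gamma_0=\Gamma(B\to X_u\ell\nu)/|V_{ub}|^2$, which already contains
the correction $\frac43(\frac{25}8-\frac{\pi^2}2)$~\cite{cm}. What remains is
$\frac{47}6+\frac83+\frac16=\frac{32}3$. The parton width is then
$3\Gamma_0L$, with
\begin{equation}
L=c^2+\frac{32}3\,\frac{\alpha_s}\pi\,C_8^2 .
\end{equation}

Next we include the projections and the spectator. Put $S=S^{dd}_u$. Parity
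reverses the sign of $|B^-\rangle$ and interchanges $P_L$ and $P_R$.
$G$-parity takes $B^-$ to the $\bar bd$ meson $B'$, and takes the bilinears
of $S$ to $(\bar dP_Ru)(\bar bP_Lu)$. Inserting $\frac14(1+P)(1+G)$ in the
sum over states gives
\begin{equation}
4\Gamma_{++}[S]=\langle S^\dagger S\rangle-\langle S^{P\dagger}S\rangle
+\langle S^{G\dagger}S\rangle-\langle S^{GP\dagger}S\rangle ,
\label{four}
\end{equation}
where the last two matrix elements connect $B^-$ to $B'$. Only the first term
has a parton contribution. In the second the antiquarks have opposite
chirality, and the last two change the flavor of the meson.

All four terms receive dimension six contributions, which are enhanced by
$16\pi^2$~\cite{ns}. These arise when two light lines, of momenta $p_1$ and
$p_2$ with $p_1+p_2=m_bv$, are contracted. We evaluate the remaining
four-quark operators by vacuum saturation, using
$\langle0|\bar u\Gamma b|B^-\rangle=\Tr(\Gamma Z)$ and
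$\langle B^-|\bar b\Gamma u|0\rangle=\Tr(\Gamma\bar Z)$, with
\begin{equation}
Z=z(1+\sla v)\gamma_5,\qquad\bar Z=z\gamma_5(1+\sla v),\qquad
z=-\tfrac i4f_BM_B .
\end{equation}
The same matrices describe $B'$. Flavor forbids annihilation of the
spectator, and chirality leaves one contraction in each term. In the order of
Eq.~(\ref{four}), the four integrands are
\begin{equation}
\begin{aligned}
-\tfrac13c_x^2\,\Tr[\sla p_1P_R\bar Z\sla p_2P_LZ]
&=-\tfrac1{24}c_x^2f_B^2M_B^2\;p_1\!\cdot\! p_2,\\
c^2\,\Tr[\sla p_1P_R\bar Z]\,\Tr[\sla p_2P_LZ]
&=-\tfrac14c^2f_B^2M_B^2\,(v\!\cdot\! p_1)(v\!\cdot\! p_2),\\
-c^2\,\Tr[\sla p_1P_R\sla p_2]\,\Tr[P_R\bar ZP_LZ]
&=+\tfrac14c^2f_B^2M_B^2\;p_1\!\cdot\! p_2,\\
-c^2\,\Tr[\sla p_1P_LZ]\,\Tr[\sla p_2P_L\bar Z]
&=-\tfrac14c^2f_B^2M_B^2\,(v\!\cdot\! p_1)(v\!\cdot\! p_2).
\end{aligned}
\end{equation}
The color factors are
$\frac19T_{\alpha\beta\gamma\delta}T_{\alpha\beta\gamma\delta}=c^2$ and
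$\frac19T_{\alpha\beta\gamma\delta}T_{\alpha\beta\delta\gamma}=\frac13c_x^2$,
where $c_x^2=C_7^2+C_8^2+6C_7C_8$. We set $p_1\cdot p_2=m_b^2/2$ and
$v\cdot p_i=m_b/2$, and multiply by $32G_F^2/2M_B$ and by the phase space
$1/8\pi$. The four terms become
$\frac32\Gamma_0\,\xi\,(-\frac13c_x^2,-c^2,2c^2,-c^2)$, so that
\begin{equation}
\Gamma_{++}[S^{dd}_u]=\tfrac34\Gamma_0\,(L+D+2\xi c^2),\qquad
D=-\frac{\xi c_x^2}6,\qquad\xi=\frac{16\pi^2f_B^2M_B}{m_b^3}.
\label{gpp}
\end{equation}

The $b\to s$ operators are simpler. Through dimension six, at least one of
their two $u,d$ fields must be contracted. These fields are right-handed,
while those of the mirror operator are left-handed. The two operators
therefore do not interfere, and $\Gamma_+$ is half the unprojected width. The
term $D$ appears whenever $l$ is the flavor of the spectator. In addition
$S^{su}_u$ can annihilate the $B^-$, through
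$|\langle0|\bar uP_Lb|B^-\rangle|=f_BM_B^2/2\bar m_b$. Vacuum saturation and
the scalar correlator~\cite{bl} give for this a width $3\Gamma_0W$, with
\begin{equation}
W=\frac{96\pi^2f_B^2M_B^5}{\bar m_b^2m_b^5}\Big(C_8+\frac{C_7}3\Big)^2
\Big[1+\frac{\alpha_s}\pi\Big(\frac{17}3+2\ln\frac{\bar m_b^2}{M_B^2}\Big)\Big].
\end{equation}
The $\bar B_s$ can annihilate only into the conserved isovector current,
which gives zero in vacuum saturation. Hence
\begin{equation}
\begin{gathered}
\Gamma_+[S^{sd}_u]=\tfrac32\Gamma_0(L+D),\qquad
\Gamma_+[V]=\tfrac32\Gamma_0(2L+D+W),\\
\Gamma_+^{B_s}[V]=3\Gamma_0L .
\end{gathered}
\label{gp}
\end{equation}

Equations~(\ref{exact}), (\ref{we}), (\ref{gpp}) and (\ref{gp}) give the main
result:
\begin{equation}
\begin{aligned}
|r_1|^2&\le\tfrac{27}{32}\,\Gamma_0\,(L+D+2\xi c^2),\qquad&
|r_2|^2&\le\tfrac{27}8\,\Gamma_0\,(L+D),\\
|r_3|^2&\le\tfrac34\,\Gamma_0\,(2L-D+3W),&
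|r_4|^2&\le\tfrac{27}8\,\Gamma_0\,L .
\end{aligned}
\label{main}
\end{equation}
The unit $E_0$ follows from the $\pi^-\pi^0$ rate. EWP change its CP average
by at most about 1\%, because $\alpha$ is close to $90^\circ$. The element
$V_{ub}$ cancels, leaving
\begin{equation}
\frac{\Gamma_0}{E_0^2}=\frac{|V_{ud}|^2}{2k^2}\,
\frac{Br(B^-\to X_u\ell\nu)}{Br(B^-\to\pi^-\pi^0)}=\frac{59.3}{\aem^2}.
\end{equation}
The inputs are listed in Table~\ref{tabin} and the resulting bounds in
Table~\ref{tabout}.

While Eq.~(\ref{exact}) is exact, Eq.~(\ref{main}) relies on quark-hadron
duality at the $B$ mass and on vacuum saturation for the spectator terms. It
omits higher orders in $\alpha_s$, including the first order corrections to
the $C_7$ terms and to Eq.~(13), and the remaining power corrections. We
therefore also quote the bounds with every inclusive width doubled, in
parentheses below. This factor of two is an allowance and not a proven error
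bound.

The results have the following consequences:

\begin{enumerate}

\item In the SU(3) limit $r_2=r_1$. The three effective EWP diagrams
of~\cite{anom} then depart from their EWP-tree values by
\begin{equation}
\delta P^T=\tfrac13r_1-r_3,\qquad\delta P^C=\tfrac23r_1+r_3,\qquad
\delta P^A=r_4-\delta P^C .
\end{equation}
These are at most $1.9\,(2.7)$, $2.1\,(3.0)$ and $3.2\,(4.5)$ times $E_0$.
Suppose that $P^T$ and $P^C$ are both at least $F$ times their EWP-tree
values in magnitude. Those two values add up to $e_1$, so the triangle
inequality gives
\begin{equation}
(F-1)E_0\le|\delta P^T|+|\delta P^C|\le|r_1|+2|r_3| .
\end{equation}
Hence $F\le5.0\,(6.6)$. To reach $F=50$ the inclusive widths would have to be
about 150 times larger than we find. This answers the question of~\cite{iso}:
that solution cannot come from $Q_{7,8}$ in the Standard Model.

\item Equation~(\ref{main}) holds for any amount of SU(3) breaking, and the
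split of the $\pi^-\pi^0$ EWP into $e_1$ and $r_1$ needs only isospin. With
$\delta=r_1/e_1$, every Standard Model parametrization must satisfy
\begin{equation}
M_1\propto\lambda_u^d+k\,\lambda_t^d\,(1+\delta),\qquad
|\delta|\le0.64\;(0.90).
\label{delta}
\end{equation}
This applies in particular to the fits of~\cite{bmrv,fang}. We have not
repeated those fits, and do not know how much their quality changes when the
bounds are imposed.

\item The EWP parameter of~\cite{as} is $e_2+r_2$, whatever the value of the
rescattering parameter. In the SU(3) limit, with
$|\lambda_t^s/\lambda_u^d|=11.3$, its contribution is $0.10\,|1+\delta|$
times the $\bar K^0\pi^-$ amplitude. This lies between $0.04$ and $0.17$
($0.01$ and $0.19$). Both a vanishing EWP and one half as large as the
penguin, which were considered in that work, fall outside this range.

\item Let $\epsilon=k|\lambda_t^d/\lambda_u^d|\simeq0.032$. To first order in
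$\epsilon$, Eq.~(\ref{delta}) gives a rate asymmetry in $\pi^\mp\pi^0$ of
magnitude $2\epsilon\sin\alpha\,|{\rm Im}\,\delta|$. The isospin
determination of $\alpha$, after the usual EWP correction, is shifted by
$|\Delta\alpha|=\epsilon\sin\alpha\,|{\rm Re}\,\delta|$. For the effects of
$Q_{7,8}$ we thus have
\begin{equation}
\sqrt{(\Delta\alpha)^2+\tfrac14A_{CP}^2}\le0.020\;(0.029),
\end{equation}
so $|\Delta\alpha|\le1.2^\circ\,(1.7^\circ)$. The measured asymmetry,
$-0.012\pm0.031$~\cite{gln}, says nothing about ${\rm Re}\,\delta$.

\item The longitudinal $\rho^-\rho^0$ state also has $I=2$ and $P=G=+$, for
narrow $\rho$ mesons. It obeys the same relation $e_1=kt_1$ and draws on the
same width $\Gamma_1$. Its branching ratio is about
$22.8\times10^{-6}$~\cite{pdg}, so its bound is smaller by
$(5.31/22.8)^{1/2}$. This gives $|\delta_{\rho\rho}|\le0.31\,(0.44)$ and
$|\Delta\alpha|\le0.6^\circ\,(0.8^\circ)$.

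\item The same method bounds the left-handed $b\to s$ operators without
SU(3). In this case $W=0$, and $D$ is below 1\% of $L$~\cite{ns}. With
$L=C_9^2+C_{10}^2+\frac23C_9C_{10}$ at lowest order, Eq.~(\ref{main}) limits
$|e_2|$, $|e_3|$, $|e_4|$ to $17$, $12$, $17$ times $E_0$. For the trees one
uses $C_{1,2}$ and an extra factor $4/9$, and finds the same numbers in units
of $|t_1|$. These limits are too weak to decide between a large color
suppressed tree and rescattering, which is the other question posed
in~\cite{as}.

\item Finally, Eq.~(\ref{exact}) cannot be improved if the rescattering is
left arbitrary. A unitary transformation among the states selected by $\Pi_a$
leaves $\Gamma_a$ unchanged, and one such transformation puts all of it into
the two-meson channel. The true amplitudes are probably much smaller, and the
estimate of~\cite{gln} is $|\delta|\approx0.05$. A fit that approaches our
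bounds would need a single two-body channel to carry most of an inclusive
width.

\end{enumerate}

\begin{table}[h]
\begin{center}
\caption{Inputs and derived quantities. The Wilson coefficients are
from~\cite{bbns}. The $b$ mass $m_b$ is the kinetic mass and $\bar m_b$ is
the $\overline{\rm MS}$ mass. The semileptonic branching ratio corresponds to
$|V_{ub}|\simeq4.2\times10^{-3}$; a smaller value tightens all the bounds.
\label{tabin}}
\medskip
\begin{tabular}{|l|l|}
\hline
$Br(B^-\to\pi^-\pi^0)$, $Br(B^-\to\bar K^0\pi^-)$ &
$5.31\times10^{-6}$, $23.9\times10^{-6}$\\
$Br(B^-\to X_u\ell\nu)$, $|V_{ud}|^2$ & $2.0\times10^{-3}$, $0.948$\\
$f_B$, $M_B$, $m_b$, $\bar m_b$ (GeV) & $0.190$, $5.279$, $4.57$, $4.2$\\
$\alpha_s$, $\aem$ & $0.22$, $1/129$\\
$C_1$, $C_2$ & $1.081$, $-0.190$\\
$C_7$, $C_8$, $C_9$, $C_{10}$ (units of $\aem$) &
$-0.011$, $0.060$, $-1.254$, $0.223$\\
\hline
$\xi$ & $0.315$\\
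$c^2$, $L$, $D$, $W$ (units of $10^{-3}\aem^2$) &
$3.28$, $5.97$, $0.01$, $16.9$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[h]
\begin{center}
\caption{Upper bounds on $|r_a|/E_0$. The parton column has $L=c^2$ and no
spectator terms. It is shown only to display the size of the corrections.
\label{tabout}}
\medskip
\begin{tabular}{|c|l|c|c|c|}
\hline
$a$ & Channel & Parton & Eq.~(\ref{main}) & Widths doubled\\
\hline
1 & $B\to\pi\pi$, $I=2$ & 0.41 & 0.64 & 0.90\\
2 & $B\to K\pi$, $I=3/2$ & 0.81 & 1.1 & 1.6\\
3 & $B\to K\pi$, $I=1/2$ & 0.54 & 1.7 & 2.4\\
4 & $B_s\to K\bar K$, $I=1$ & 0.81 & 1.1 & 1.6\\
\hline
\end{tabular}
\end{center}
\end{table}

\clearpage

\begin{thebibliography}{99}
\bibitem{photon} The operators $Q_{1,\dots,6}$ mix into $Q_{7,8}$ at order
$\aem$, so the division between $r_a$ and photon exchange depends on $\mu$.
At $\mu=m_b$ the photon exchange contains no large ultraviolet logarithm.
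Photon exchange and $m_d-m_u$ are not covered by our bounds. Their effect on
the $\pi^\mp\pi^0$ asymmetry is estimated in~\cite{gln} at a few times
$10^{-3}$.
\end{thebibliography}

\end{document}
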